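\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\kofn}{$k$-of-$n$}
\newcommand{\unset}{\mathcal P}
\newcommand{\bal}{\mathcal B}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ADV}{\ensuremath{\mathtt{ADV}}}
\newcommand{\DRST}{\ensuremath{\mathtt{DRST}}}
\newcommand{\opt}{\mathtt{OPT}}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\adv}{ADV}
\DeclareMathOperator{\poly}{poly}

\title{Efficient Approximation Schemes for\\ Distributionally Robust $k$-of-$n$ Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

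\begin{document}
\maketitle

\begin{abstract}
In \kofn{} testing, we perform independent tests one at a time until we know whether at least $k$ of the $n$ tests pass. In the distributionally robust version, each pass probability is only known to lie in an interval, and we want a fixed order of the tests with the smallest worst-case expected cost. Tan and Nagarajan gave a $2$-approximation for unit costs, and an $O(1/\sqrt b)$-approximation for general costs when all intervals lie in $[b,1-b]$. We obtain an efficient polynomial-time approximation scheme (EPTAS) for arbitrary costs and arbitrary intervals. The result is new even when the probabilities are known exactly, where the best ratio for general costs was $2$. We also obtain an EPTAS for the adversary's problem of finding the worst probabilities for a given order. Finally, we show that both problems are NP-hard, and that neither has a fully polynomial-time approximation scheme under the Exponential Time Hypothesis.
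\end{abstract}

\section{Introduction}

A \kofn{} system works if at least $k$ of its $n$ components work. Each component can be tested at a cost, and the task is to learn the status of the system at minimum expected cost. We consider non-adaptive solutions, which fix the order of the tests in advance and stop as soon as the status is known.

The probabilities in such a model are usually estimates. Tan and Nagarajan~\cite{TN26} therefore proposed a distributionally robust model, in which an adversary sees the order and then picks each probability from a given interval. For general costs, their approximation ratio grows as the intervals approach $0$ or $1$, and no constant ratio was known for all instances. In this paper we show that every ratio above $1$ can be achieved on all instances, and that under a standard hypothesis the running time cannot also be polynomial in the inverse of the error.

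\subsection{Problem Definition}

\paragraph{\kofn{} testing.}
Test $i\in[n]$ has cost $c_i\ge0$ and outcome $X_i\in\{0,1\}$. The outcomes are independent, with $\Pr[X_i=1]=p_i$, and $k\in[n]$. For $S\subseteq[n]$ we write $X(S)=\sum_{i\in S}X_i$, and similarly $p(S)$, $c(S)$, and so on. We let $\bar p_i=1-p_i$. Suppose that the tests in $S$ have been performed and $t=n-|S|$ tests remain. The status is still unknown exactly when $X(S)$ lies in the \emph{non-stopping window}
\[N(S)=\{k-t,\dots,k-1\},\]
which has $t$ points. The \emph{non-completion probability} $Q(S,p)=\Pr_p[X(S)\in N(S)]$ can only decrease as $S$ grows. The expected cost of a permutation $\sigma$ is
\[C(\sigma,p)=\sum_{\nu=1}^n c_{\sigma_\nu}\,Q(\{\sigma_1,\dots,\sigma_{\nu-1}\},p).\]
We also write $F(p)=\Pr_p[X([n])\ge k]$. All three quantities can be computed in polynomial time by the usual convolution recurrence.

\paragraph{The distributionally robust setting.}
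We are given the uncertainty set $\unset=\prod_{i=1}^n[\ell_i,r_i]\subseteq[0,1]^n$. All input numbers are rationals in binary. The following two problems are from~\cite{TN26}.

\begin{definition}[Adversary problem, \ADV]
Given $\sigma$, find $p\in\unset$ attaining $\adv(\sigma)=\max_{p\in\unset}C(\sigma,p)$.
\end{definition}

\begin{definition}[Distributionally robust \kofn, \DRST]
Find a permutation $\sigma$ attaining $\opt=\min_\sigma\adv(\sigma)$.
\end{definition}

Since $Q(S,p)$ is multilinear in $p$, any linear combination of such terms is maximized at a \emph{vertex} of $\unset$, where $p_i\in\{\ell_i,r_i\}$ for all $i$.

\subsection{Results and Techniques}

We call a running time \emph{efficient} if it is at most a function of $\eps$ times a polynomial in the input size whose degree does not depend on $\eps$. Our main result is the following.

\begin{theorem}\label{thm:drst}
For every $\eps>0$, there is a deterministic $(1+\eps)$-approximation algorithm for \DRST{} with efficient running time. The costs and the intervals are arbitrary.
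\end{theorem}

Taking $\ell=r$ gives an EPTAS for classical non-adaptive \kofn{} testing with general costs. Our second result concerns the inner problem.

\begin{theorem}\label{thm:adv}
For every $\eps>0$, there is a deterministic algorithm with efficient running time that, given $\sigma$, finds $p\in\unset$ with $C(\sigma,p)\ge(1-\eps)\adv(\sigma)$.
\end{theorem}

Both proofs split the instances into two classes. An instance is \emph{one-sided} if the system has the same status with probability at least $1-\eps$, whatever the adversary does. Then $\ell$ or $r$ is nearly optimal for the adversary against every order. The difficulty is that the non-completion probabilities may be exponentially small. We control them up to relative error by an exponential change of measure.

In the remaining \emph{two-sided} instances, we cut the order into a bounded number of buckets. We show that a bounded number of sums over each bucket determine what the adversary can achieve. Indeed, if two orders have similar sums, then a good response to one can be converted into a good response to the other. This removes the inner maximization, and a dynamic program lists all relevant values of the sums.

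Our third result shows that these schemes cannot be made fully polynomial.

\begin{theorem}\label{thm:hard}
\ADV{} and \DRST{} are NP-hard. Under the Exponential Time Hypothesis (ETH), neither problem has a fully polynomial-time approximation scheme (FPTAS).
\end{theorem}

In the reduction, the adversary has to match many power sums at once. Each power sum carries a different part of a formula, so an accuracy of $B$ bits suffices to decide formulas with many more than $B$ clauses.

We have not optimized the dependence on $\eps$, which is very large. The remark at the end of Section~\ref{sec:restrict} gives a simple constant-factor algorithm. Our hard instances use zero costs and wide intervals, so Theorem~\ref{thm:hard} says nothing about unit costs or known probabilities.

\subsection{Related Work}

With known probabilities, an optimal adaptive solution can be found in polynomial time~\cite{Ben81}. For non-adaptive solutions, Gkenosis et al.~\cite{GGHK18} gave a $2$-approximation, which to our knowledge was the best ratio for general costs. For unit costs, a $\frac32$-approximation~\cite{GHKL22} was followed by the PTAS of Nielsen, Rohwedder and Schewior~\cite{NRS25}, whose exponent depends on $\eps$ and which covers all symmetric functions. The shifting argument in Section~\ref{sec:shift} is adapted from~\cite{NRS25}. Approximation schemes are also known for batch testing of series systems~\cite{SS22} and for a $d$-ary unanimous vote problem~\cite{BDHL26}.

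The closest work is~\cite{TN26}. For both \ADV{} and \DRST, it gives ratio $2$ for unit costs, and ratio $O(1/\sqrt b)$ when all intervals lie in $[b,1-b]$ with $b=\Omega(1/n)$. For \ADV{} with polynomially bounded cost ratios, it also achieves error $1/n$ in quasi-polynomial time. Our two classes refine the distinction between disjoint and overlapping windows in~\cite{TN26}, and the derivative calculation in Lemma~\ref{lem:dominate} appears there. A different distributionally robust sequential problem, binary search, is studied in~\cite{MSV26}.

Summarizing a sum of indicators by a few statistics is an idea of Daskalakis and Papadimitriou~\cite{DP15}; see~\cite{LY13} for a related method in stochastic optimization. Lemma~\ref{lem:profile} is a variant with local error bounds. Lemma~\ref{lem:enum} uses the trimming technique from knapsack and multi-objective optimization~\cite{IK75,PY00}. Subset sum with several moment constraints was shown to be hard in~\cite{GGG18}. We need a version with few bits of precision, for which we give a separate reduction.

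\subsection{Preliminaries}

We assume that $1/\eps$ is a sufficiently large even integer and that some cost is positive. It suffices to prove ratios $1\pm O(\eps)$. The notation $O(\cdot),\Omega(\cdot),\Theta(\cdot)$ hides absolute constants only. For $x,x'\ge0$ we write $x\approx_\delta x'$ if $|\ln(1+x)-\ln(1+x')|\le\delta$. For $\delta\le1$ this implies
\begin{equation}\label{eq:approx}
|x-x'|\le2\delta\,(1+\min\{x,x'\}).
\end{equation}

\subsubsection{Poisson Binomial Distributions}

Let $Y$ be a sum of at most $n$ independent Bernoulli variables, with mass function $P$ and variance $v$. Its \emph{scale} is $s=\sqrt{1+v}$. We write $s(p)$ for the scale of $X([n])$ under $p$. We use two standard facts; see~\cite{TT23}. First, the support of $P$ is an interval, and Newton's inequalities give
\begin{equation}\label{eq:newton}
P(m)^2\ge(1+1/n)\,P(m-1)P(m+1).
\end{equation}
In particular, $P$ is log-concave and unimodal. Second, by the Berry--Esseen theorem, $|\Pr[Y\le x]-\Phi((x-\E Y)/\sqrt v)|=O(1/\sqrt v)$, where $\Phi$ is the standard normal distribution function. Let $\nabla\varphi(m)=\varphi(m+1)-\varphi(m)$.

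\begin{lemma}\label{lem:pbd}
Let $I$ be an interval of integers, possibly infinite.
\begin{enumerate}[label=(\alph*),nosep]
\item For $a\in\{0,1,2\}$, we have $|\nabla^aP|=O(s^{-a-1})$ and $|\E\nabla^a\one_I(Y)|=O(s^{-a}\min\{1,|I|/s\})$.
\item If $I$ contains a mode of $Y$, then $\Pr[Y\in I]\ge\alpha\min\{1,|I|/s\}$, for an absolute constant $\alpha>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|\E e^{\mathrm i\theta Y}|\le\exp(-2v\sin^2(\theta/2))$. Fourier inversion gives
\[|\nabla^aP|\le\int_{-\pi}^{\pi}|\theta|^a e^{-2v\sin^2(\theta/2)}\,d\theta=O(s^{-a-1}).\]
Up to sign, $\E\nabla^a\one_I(Y)$ is the sum of $\nabla^aP$ over a translate of $I$. Bounding each term gives $O(|I|s^{-a-1})$. The bound $O(s^{-a})$ is trivial for $a=0$ and follows by telescoping for $a\ge1$.

For (b), Chebyshev's inequality shows that $P=\Omega(1/s)$ at a mode. Since $|\nabla P|=O(s^{-2})$, the same holds within some distance $\Omega(s)$ of the mode.
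\end{proof}

Call a probability \emph{low} if it is below $\frac12$ and \emph{high} otherwise. For a list $(p_i)_{i\in S}$, let $g(S)$ and $h(S)$ be the numbers of low and high entries. Let $\lambda^+(S)$ be the sum of $p_i$ over low entries, and $\lambda^-(S)$ the sum of $\bar p_i$ over high entries. Then
\[p(S)=h(S)+\lambda^+(S)-\lambda^-(S),\qquad v\le\lambda^+(S)+\lambda^-(S)\le2v,\]
where $v$ is the variance of $X(S)$. When $1/\delta$ is an even integer, the \emph{$\delta$-cells} are $[0,\delta),[\delta,2\delta),\dots,[1-\delta,1]$. All but the first and last are \emph{interior}. Primes and stars mark the corresponding quantities for a second list.

\begin{lemma}\label{lem:profile}
Consider two lists of probabilities, possibly of different lengths, with Bernoulli sums $Y$ and $Y'$. Suppose that their values of $\lambda^+$ differ by at most $\Delta\le1$, and so do their values of $\lambda^-$. Suppose that in each interior $\delta$-cell their numbers of entries are related by $\approx_{\delta^2}$. If $s$ is the scale of $Y$, then for every interval $I$,
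\[\bigl|\Pr[Y-h\in I]-\Pr[Y'-h'\in I]\bigr|=O(\delta+\Delta)\cdot\min\{1,|I|/s\}.\]
\end{lemma}
\begin{proof}
Padding a list with zeros and ones does not change $Y-h$ or $\lambda^\pm$. In each interior cell, pair as many entries of the two lists as possible. Pair every other entry with a new $0$ if it is low and a new $1$ if it is high. The first list has at most $2s^2/\delta$ interior entries, so by~\eqref{eq:approx} only $O(\delta s^2)$ interior entries are paired with padding. In all other pairs the two entries differ by at most $\delta$. The padded lists $p,p'$ have the same high positions, so it remains to compare their sums on an arbitrary interval $I$.

Move linearly from $p$ to $p'$, and let $q$ be the current list and $Z=\sum_iZ_i$ its Bernoulli sum. The values $\lambda^\pm$ change by at most $1$. So $Z$ and each $Z-Z_i$ have scale $\Theta(s)$. The derivative of $\Pr[Z\in I]$ is $\sum_i(p_i'-p_i)\E\nabla\one_I(Z-Z_i)$. Conditioning on $Z_i$ gives
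\[
\E\nabla\one_I(Z-Z_i)=\E\nabla\one_I(Z)-q_i\E\nabla^2\one_I(Z-Z_i)
=\E\nabla\one_I(Z-1)+\bar q_i\E\nabla^2\one_I(Z-Z_i-1).
\]
Use the first expression for low $i$ and the second for high $i$, and let $\phi=\min\{1,|I|/s\}$. The first-order terms do not depend on $i$, so they contribute $O(\Delta\phi)$ by Lemma~\ref{lem:pbd}(a). The second-order terms contribute $O(\phi/s^2)\sum_i|p_i'-p_i|\min\{q_i,\bar q_i\}=O(\delta\phi)$.
\end{proof}

\subsubsection{Dynamic Programming over Statistics}

Suppose that each test must receive one of $J$ labels. A \emph{statistic} assigns a value to each pair of a test and a label, and its value on a labeling is the sum over the tests. We allow at most ten \emph{fine} statistics, with values in $[-M,M]$ per test, and any number $D$ of \emph{coarse} statistics, with values in $[0,M]$ per test. Two labelings \emph{$\delta$-match} if their fine statistics differ by at most $\delta$ and their coarse statistics are related by $\approx_\delta$. For $\delta<1$, integer-valued fine statistics then agree exactly.

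\begin{lemma}\label{lem:enum}
We can compute a list of labelings such that every labeling $\delta$-matches one in the list. The time is $\poly(n,M)$ times a function of $J$, $D$ and $\delta$.
\end{lemma}
\begin{proof}
Round all values down to multiples of $\delta/(2n)$. Place the tests at the leaves of a binary tree of depth at most $d=\lceil\log_2n\rceil+1$. Classify the labelings of the tests below a node by the exact values of the rounded fine statistics, and by the power of $1+\delta/(2d)$ just below each rounded coarse statistic, with a separate class for zero. At each node, combine all pairs of labelings kept at the children, and keep one from each class.

Each level preserves the fine statistics and distorts the coarse ones by a factor of at most $1+\delta/(2d)$. Together with the rounding, this gives a $\delta$-match at the root. With $x=2nM/\delta$, the number of classes is $x^{O(1)}(\delta^{-1}\log x)^{O(D)}$. Finally, $(\log x)^{O(D)}$ is at most $x$ times a function of $D$.
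\end{proof}

\section{Restricting the Adversary}\label{sec:restrict}

Exchanging passes and failures replaces $k$ by $n-k+1$ and $F$ by $1-F$, and leaves $Q$ unchanged. So each statement about $F$ near $1$ has a mirror image for $F$ near $0$.

\begin{lemma}\label{lem:dominate}
If $p\le p'$ coordinatewise and $F(p)\ge1-\eps$, then $Q(S,p)\ge(1-\eps/\alpha)\,Q(S,p')$ for every $S$.
\end{lemma}
\begin{proof}
Let $t=n-|S|$ and $A=\Pr_p[X(S)\le k-1]$. Note that $Q(S,p')\le A$. The event $X(S)<k-t$ implies that the system fails, so $Q(S,p)\ge A-\eps$. This proves the lemma if $A\ge\alpha$.

Suppose that $A<\alpha$, and take any $q\ge p$. Then $\Pr_q[X(S)\le k-1]<\alpha$. By Lemma~\ref{lem:pbd}(b), the smallest mode $m$ of $X(S)$ under $q$ is at least $k$. For $i\in S$, let $P_i$ be the mass function of $X(S\setminus\{i\})$. The mass function of $X(S)$ strictly increases from $m-1$ to $m$, and it is a mixture of $P_i$ and its shift by one. So $P_i(m)>P_i(m-1)$ or $P_i(m-1)>P_i(m-2)$. By unimodality, $P_i$ is non-decreasing up to $k-1$. Hence
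\[\frac{\partial Q(S,q)}{\partial q_i}=P_i(k-t-1)-P_i(k-1)\le0,\]
and $Q(S,p)\ge Q(S,p')$.
\end{proof}

\begin{definition}
An instance is \emph{one-sided} if $F(\ell)\ge1-\eps$ or $F(r)\le\eps$, and \emph{two-sided} otherwise. A vector $p$ is \emph{balanced} if $\eps\le F(p)\le1-\eps$, and \emph{centered} if $|p([n])-k|\le s(p)/\eps$. Let $\bal$ be the set of balanced vectors in $\unset$.
\end{definition}

\begin{lemma}\label{lem:balance}
In a two-sided instance, given $p\in\unset$, we can compute $\hat p\in\bal$ in polynomial time such that $Q(S,\hat p)\ge(1-O(\eps))Q(S,p)$ for all $S$. If $p$ is a vertex, there is also a centered vertex with this property.
\end{lemma}
\begin{proof}
If $p$ is balanced, take $\hat p=\tilde p=p$. Otherwise, by symmetry, $F(p)>1-\eps$. Lower the coordinates to $\ell_i$ one at a time, and stop at the point $\hat p$ where $F=1-\eps$. We can find this point exactly because $F$ is affine in each coordinate. If $p$ is a vertex, let $\tilde p$ be the last vertex visited. Lemma~\ref{lem:dominate} applies to both $\hat p$ and $\tilde p$.

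Let $\hat v$ be the variance of $X([n])$ under $\hat p$. Since $\hat p$ is balanced, Chebyshev's inequality gives $|\hat p([n])-k|\le\sqrt{\hat v/\eps}$. The two vectors differ in at most one coordinate, so $|\tilde p([n])-k|\le1+s(\tilde p)/\sqrt\eps\le s(\tilde p)/\eps$.
\end{proof}

\begin{lemma}\label{lem:window}
Let $p$ be balanced, $s=s(p)$ and $t=n-|S|$. Then
\[\Omega(\eps)\cdot\min\{1,t/s\}\le Q(S,p)\le O(1)\cdot\min\{1,t/s\}.\]
\end{lemma}
\begin{proof}
Let $Y=X(S)$, with mass function $P$. Its squared scale lies in $[s^2-t/4,s^2]$. So the upper bound follows from Lemma~\ref{lem:pbd}(a) if $t\le s$, and is trivial otherwise.

If $N(S)$ contains a mode of $Y$, the lower bound follows from Lemma~\ref{lem:pbd}(b). Otherwise, by symmetry, $N(S)$ lies below a mode $m_0$. For $m\le m_0$ in the support, log-concavity gives
\[\frac{P(m)}{\Pr[Y\le m]}\ge\frac{P(m_0)}{\Pr[Y\le m_0]}\ge\frac\alpha s.\]
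Thus $\Pr[Y\le k-t-1]\le(1-\alpha/s)^t\Pr[Y\le k-1]$. Since $\Pr[Y\le k-1]\ge1-F(p)\ge\eps$, we get $Q(S,p)\ge\eps\,(1-(1-\alpha/s)^t)$.
\end{proof}

\begin{remark}
Taking $\eps$ to be a small constant already gives a simple $O(1)$-approximation for \DRST. On a one-sided instance, apply the $2$-approximation of~\cite{GGHK18} to $\ell$ or $r$, as justified by Lemma~\ref{lem:dominate}. On a two-sided instance, sort by increasing cost. Indeed, for each $p\in\bal$, Lemma~\ref{lem:window} shows that $C(\sigma,p)$ is within a constant factor of $\sum_\nu c_{\sigma_\nu}\min\{1,(n-\nu+1)/s(p)\}$, which this order minimizes. This is the algorithm of~\cite{TN26} with a different rule for choosing the case.
\end{remark}

\section{One-Sided Instances}\label{sec:one}

By symmetry, assume that $F(\ell)\ge1-\eps$. Lemma~\ref{lem:dominate} gives $C(\sigma,\ell)\ge(1-O(\eps))\adv(\sigma)$ for all $\sigma$. This proves Theorem~\ref{thm:adv} for such instances, and for Theorem~\ref{thm:drst} it suffices to approximately minimize $C(\sigma,\ell)$. In this section we fix $p=\ell$ and write $Q(S)$ for $Q(S,p)$.

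\subsection{A Bounded Number of Budgets}

A \emph{chain} is a sequence $S_1\subseteq\dots\subseteq S_J\subseteq[n]$. We view it as a labeling with $J+1$ labels, by recording when each test first appears.

\begin{lemma}\label{lem:block}
Let $J$ and $\eta>0$ depend only on $\eps$, and let $b_1,\dots,b_J>0$ be budgets. In efficient time we can compute a list of chains with the following property. For every chain $(S^*_j)$ with $c(S_j^*)\le b_j$ for all $j$, some listed chain $(S_j)$ satisfies, for all $j$,
\[c(S_j)\le(1+\eps)b_j\qquad\text{and}\qquad Q(S_j)\le(1+O(\eps))\,Q(S_j^*)+\eta\,Q(S_1^*).\]
\end{lemma}
\begin{proof}
Let $\delta>0$ be small in terms of $\eps$ and $\eta$. We apply Lemma~\ref{lem:enum} with precision $\delta^3$, and let $(S_j)$ be a listed chain that matches $(S_j^*)$. We introduce the statistics as they are needed. To ``guess'' a parameter means to take the union of the lists over all its values. The coarse statistics $\sum_{i\in S_j}\min\{c_i/b_j,2\}$ ensure the bounds on the costs.

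Let $a$ be the first index with $\Pr[X(S_a^*)\ge k]\ge\eps$. For $j<a$ we have $Q(S_j^*)\ge1-2\eps$, so there is nothing to prove. If there is no such index, the chain of empty sets works. Otherwise, guess $a$. As fine statistics, take $|S_a|$ and the numbers of $i\in S_a$ with $p_i=0$ and with $p_i=1$. Then $X(S_a)$ and $X(S_a^*)$ have the same support and the same window $N$. If $Q(S_a^*)=0$, it follows that $Q(S_j)=0$ for all $j\ge a$. So assume that $Q(S_a^*)>0$.

Let $P$ and $s$ be the mass function and scale of $X(S_a^*)$. The window $N$ cannot lie above a mode, since then the system would fail with probability at least $\alpha>\eps$. So $N$ either contains a mode or lies below all modes.

\paragraph{Step 1: the distribution inside the window.}
We show that for every interval $I\subseteq N$,
\begin{equation}\label{eq:inside}
\bigl|\Pr[X(S_a)\in I]-\Pr[X(S_a^*)\in I]\bigr|=O(\delta)\,Q(S_a^*).
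\end{equation}
For $z>0$, let $\Pr_z$ refer to the \emph{tilted} probabilities $p_iz/(\bar p_i+p_iz)$. Then
\[\Pr[X(S)=m]=M_S\,z^{-m}\,{\Pr}_z[X(S)=m],\qquad\text{where }M_S=\prod_{i\in S}(\bar p_i+p_iz).\]
If $N$ contains a mode, call it $m_0$ and take $z=1$. Otherwise take $m_0=k-1$, and let $z$ be the largest integer power of $1+1/n$ that is at most $P(m_0)/P(m_0+1)\in(0,1]$. By~\eqref{eq:newton}, $z\ge P(m_0-1)/P(m_0)$. In both cases $m_0$ is a mode of $X(S_a^*)$ under $\Pr_z$, and $z^{m_0-m}\le1$ for $m\in N$. Non-zero values of $P$ are at least $2^{-L}$, where $L$ is the input size. So $z$ has $O(nL)$ possible values, and we guess it.

Add the fine statistics $\ln M_{S_a}$ and $h(S_a),\lambda^+(S_a),\lambda^-(S_a)$, the last three for the tilted probabilities. Their values per test are $O(L)$. As coarse statistics, add the number of tilted probabilities of $S_a$ in each $\delta$-cell. For $y\in(0,1]$, the set $N_y=\{m\in N:z^{m_0-m}\ge y\}$ is an interval containing $m_0$, and
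\[\Pr[X(S)\in I]=M_S\,z^{-m_0}\int_0^1{\Pr}_z[X(S)\in I\cap N_y]\,dy.\]
By Lemmas~\ref{lem:profile} and~\ref{lem:pbd}(b), the integrands for $S_a$ and $S_a^*$ differ by $O(\delta)\Pr_z[X(S_a^*)\in N_y]$. Also $M_{S_a}=(1\pm O(\delta))M_{S_a^*}$. Integrating proves~\eqref{eq:inside}.

\paragraph{Step 2: the distance to the top of the window.}
Let $Y$ have the distribution of $k-1-X(S_a^*)$ conditioned on $X(S_a^*)\in N$. We claim that
\begin{equation}\label{eq:spread}
\Pr[Y=y]=O(\eps^{-1/2})/(1+y)\qquad\text{for }0\le y<|N|.
\end{equation}
The variable $Y$ is unimodal with mode $y_0=k-1-m_0$. For $y\ge2y_0$, this gives $\Pr[Y=y]\le1/(y-y_0+1)\le2/(1+y)$.

If $y<2y_0$, then $y_0>0$, so $m_0$ is a mode of $P$. Lemma~\ref{lem:pbd} gives $\Pr[Y=y]=O(1/\min\{s,|N|\})$. The events $X(S_a^*)\ge k$ and $X(S_a^*)\le m_0$ both have probability at least $\eps$. By Chebyshev's inequality, $y_0=O(s/\sqrt\eps)$. Hence $1+y=O(\eps^{-1/2})\min\{s,|N|\}$, which proves~\eqref{eq:spread}.

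Let $\Psi(x)=\Pr[Y\ge x]$. Summing~\eqref{eq:spread} shows that, for integers $x,x'\ge0$,
\begin{equation}\label{eq:loglip}
|\Psi(x)-\Psi(x')|=O(\eps^{-1/2})\,|\ln(1+x)-\ln(1+x')|.
\end{equation}

\paragraph{Step 3: the later sets.}
For $j\ge a$, let $E_j=S_j\setminus S_a$ and $t_j=n-|S_j|$. Given $X(E_j)=x$, testing is incomplete after $S_j$ exactly when $x\le k-1-X(S_a)<x+t_j$. This confines $X(S_a)$ to a subinterval of $N$. By~\eqref{eq:inside},
\[Q(S_j)=Q(S_a^*)\Bigl(\E\Psi(X(E_j))-\E\Psi(X(E_j)+t_j)\pm O(\delta)\Bigr).\]
The same formula holds for $Q(S_j^*)$, with $E_j^*$ and $t_j^*$. Add the coarse statistics $t_j$, $p(E_j)$, $h(E_j)$, $\lambda^\pm(E_j)$ and the $\delta$-cell counts of $E_j$, now for the untilted probabilities.

If $p(E_j^*)\ge1/\delta$, Chebyshev's inequality shows that $X(E_j)$ and $X(E_j^*)$ both equal $(1\pm O(\delta^{1/3}))\,p(E_j^*)$ with probability $1-O(\delta^{1/3})$. By~\eqref{eq:loglip}, the expectations in the two formulas differ by $O(\eps^{-1/2}\delta^{1/3})$.

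If $p(E_j^*)<1/\delta$, then $h(E_j^*)$ and $\lambda^\pm(E_j^*)$ are at most $2/\delta$. By~\eqref{eq:approx}, $h(E_j)=h(E_j^*)$ and the values $\lambda^\pm$ differ by at most $\delta$. By Lemma~\ref{lem:profile}, the distribution functions of $X(E_j)$ and $X(E_j^*)$ differ by $O(\delta)$. Since $\Psi$ is monotone, replacing one variable by the other changes each expectation by $O(\delta)$. Replacing $t_j$ by $t_j^*$ changes it by $O(\eps^{-1/2}\delta^3)$.

In both cases, $|Q(S_j)-Q(S_j^*)|=O(\eps^{-1/2}\delta^{1/3})\,Q(S_a^*)\le\eta\,Q(S_1^*)$ for small $\delta$. We used seven fine statistics and polynomially many guesses, so the time is efficient.
\end{proof}

\subsection{Combining the Blocks}\label{sec:shift}

\begin{proof}[Proof of Theorem~\ref{thm:drst} for one-sided instances]
For a permutation $\sigma$, let $\sigma[x]$ be its longest prefix of cost at most $x$. Then $C(\sigma,p)=\int_0^\infty Q(\sigma[x])\,dx$. Let $S_0$ be the set of zero-cost tests. Moving these tests to the front never increases the cost, so let $\sigma^*$ be a minimizer of $C(\cdot,p)$ that starts with $S_0$. If $c_{\min}$ is the smallest positive cost, then $C(\sigma^*,p)\ge c_{\min}Q(S_0)$.

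Let $b_j=\eps c_{\min}(1+\eps)^j$ and $S_j^*=\sigma^*[b_j]$. Let $m$ be the first index with $b_m\ge c([n])$. Put $J=1/\eps^2$, and choose a residue modulo $J$. Let $e_j=1$ if $j$ has this residue, and $e_j=0$ otherwise. Split $\{1,\dots,m-1\}$ into blocks of at most $J$ consecutive indices by cutting after each $j$ with $e_j=1$. Define
\[\tau_j=(1+\eps)\Bigl(b_j+\sum_{1\le i<j}e_ib_i\Bigr),\qquad w_j=\tau_{j+1}-\tau_j=(1+\eps)(\eps+e_j)\,b_j.\]
Apply Lemma~\ref{lem:block} to each block, with $\eta=\eps^2/(2J(1+\eps)^J)$. Among the listed chains with $c(S_j)\le(1+\eps)b_j$ throughout the block, choose one that minimizes $\sum_jw_jQ(S_j)$. The total weight of a block is at most $\eps/\eta$ times its first weight. Hence, in each block,
\[\sum_jw_jQ(S_j)\le(1+O(\eps))\sum_jw_jQ(S_j^*).\]

Let $\pi$ list $S_0,S_1,\dots,S_{m-1}$ and then the remaining tests, skipping repeated tests. The sets in one block are nested, so $c(S_0\cup\dots\cup S_j)\le\tau_j$. Thus $S_j\subseteq\pi[\tau_j]$ and $\pi[\tau_m]=[n]$, which gives
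\[C(\pi,p)\le\tau_1Q(S_0)+(1+O(\eps))\sum_{j=1}^{m-1}w_jQ(S_j^*).\]
The first term is $O(\eps)\,C(\sigma^*,p)$. The average of $w_j$ over the $J$ residues is $(1+\eps)^3(b_j-b_{j-1})$, and $\sum_j(b_j-b_{j-1})Q(\sigma^*[b_j])\le C(\sigma^*,p)$. So some residue gives $C(\pi,p)\le(1+O(\eps))\,C(\sigma^*,p)$. We try all residues and return the best permutation.
\end{proof}

\section{Two-Sided Instances}\label{sec:two}

Now $\bal$ is non-empty and compact. Scale the costs so that $c([n])=n$. We use the following parameters, which depend only on $\eps$:
\[\eta=\eps^4,\quad J=\frac2\eta+2,\quad K=\frac2\eta,\quad V=\Bigl(\frac{8J}{\eta^2}\Bigr)^2,\quad H=\frac{6V}\eta,\quad\beta=\frac\eta{JH}.\]
Let $s_0=\min_{p\in\bal}s(p)$ and $u=\lceil\eps^2s_0\rceil\in[n]$. The algorithms try every value in $[n]$ for $u$, and we analyze the correct one.

\subsection{Reducing to a Bounded Number of Stages}

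A \emph{bucketing} of $\sigma$ splits it into consecutive, possibly empty, buckets $B_1,\dots,B_J$ with $|B_J|=u$. Let $S_j=B_1\cup\dots\cup B_{j-1}$ and $T_j=[n]\setminus S_j$. Define
\[w_j=c(B_j)\ \ (j<J),\qquad w_J=\sum_{t=1}^u\frac tu\,c_{\sigma_{n-t+1}},\qquad W=\sum_{j=1}^Jw_j,\qquad\Gamma(p)=\sum_{j=1}^Jw_jQ(S_j,p).\]
Note that $W\ge c([n])/n=1$, and that $W$ depends only on $\sigma$ and $u$. The bucketing is \emph{regular} if each $B_j$ with $j<J$ is a single test or has cost at most $\eta W$. Filling the buckets greedily gives a regular bucketing, because any two consecutive greedy buckets together cost more than $\eta W$.

\begin{lemma}\label{lem:bucket}
Every bucketing of $\sigma$ satisfies $\adv(\sigma)\le(1+O(\eps))\max_{p\in\unset}\Gamma(p)$ and $\eta W=O(\eps)\adv(\sigma)$. If it is regular, then for every $p\in\unset$, the vector $\hat p$ of Lemma~\ref{lem:balance} satisfies
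\[\Gamma(p)\le C(\sigma,\hat p)+O(\eps)\adv(\sigma).\]
\end{lemma}
\begin{proof}
Let $p\in\bal$ and $s=s(p)$. We first show that for $S\supseteq S_J$ and $t=n-|S|$,
\begin{equation}\label{eq:late}
Q(S,p)=(1\pm O(\eps))\,\frac tu\,Q(S_J,p).
\end{equation}
This is trivial if $u=1$. Otherwise $u\le2\eps^2s$, so $X(S_J)$ has scale $\Theta(s)$. By Lemma~\ref{lem:pbd}(a), its mass function varies by $O(u/s^2)=O(\eps^2/s)$ over $N(S_J)$. By Lemma~\ref{lem:window}, its average over this window is $Q(S_J,p)/u=\Omega(\eps/s)$. So each value there is $(1\pm O(\eps))Q(S_J,p)/u$. Given $X(S\setminus S_J)$, testing is incomplete after $S$ exactly when $X(S_J)$ lies in a certain set of $t$ points of $N(S_J)$. This proves~\eqref{eq:late}.

Thus the last bucket contributes $(1\pm O(\eps))\,w_JQ(S_J,p)$ to $C(\sigma,p)$. For $j<J$, bucket $B_j$ contributes between $w_jQ(S_{j+1},p)$ and $w_jQ(S_j,p)$, with equality in the upper bound if it is a single test. The upper bounds and Lemma~\ref{lem:balance} give the first claim.

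The lower bounds give $C(\sigma,p)=\Omega(W)\,Q(S_J,p)$. For $p\in\bal$ with $s(p)=s_0$, Lemma~\ref{lem:window} gives $Q(S_J,p)=\Omega(\eps^3)$. Hence $W=O(\eps^{-3})\adv(\sigma)$, which is the second claim.

For a regular bucketing, the differences $Q(S_j,p)-Q(S_{j+1},p)$ telescope. So $\Gamma(p)\le(1+O(\eps))\,C(\sigma,p)+\eta W$ for all $p\in\bal$. Apply this to $\hat p$, and use $\Gamma(p)\le(1+O(\eps))\Gamma(\hat p)$.
\end{proof}

\subsection{Comparing Non-Completion Probabilities}

By Lemma~\ref{lem:bucket}, we can afford an additive error $O(\eta)$ in each $Q(S_j,p)$. We give two sufficient conditions, one for large and one for small variance. In both, $S$ and $S'$ are sets with complements $T$ and $T'$, and $p,p'\in\unset$.

\begin{lemma}\label{lem:large}
Let $p$ be centered and $s=s(p)\ge\sqrt V$. Suppose that $|p'([n])-p([n])|\le1$, $|s(p')-s|\le\eta s$, and
\[p'(T')\ge\min\{p(T),Ks\}-\eta s,\qquad\bar p'(T')\ge\min\{\bar p(T),Ks\}-\eta s.\]
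Then $Q(S',p')\ge Q(S,p)-O(\eta)$.
\end{lemma}
\begin{proof}
Let $m=p([n])-k$, so $|m|\le s/\eps$. We claim that
\begin{equation}\label{eq:gauss}
Q(S',p')=\Phi\Bigl(\frac{p'(T')-m}s\Bigr)+\Phi\Bigl(\frac{\bar p'(T')+m}s\Bigr)-1\pm O(\eta).
\end{equation}
Up to an error of $2$, the numerators are the signed distances from the mean of $X(S')$ to the two ends of its window. If $X(T')$ has variance at most $\eta s^2$, then $X(S')$ has variance $(1\pm O(\eta))s^2$, and~\eqref{eq:gauss} follows from the Berry--Esseen theorem. Otherwise $p'(T')$ and $\bar p'(T')$ are at least $\eta s^2$, so both distances are at least $s/\eta$. Then both sides of~\eqref{eq:gauss} are $1-O(\eta)$, by Chebyshev's inequality.

The same argument gives~\eqref{eq:gauss} for $S$ and $p$. The lemma follows because $\Phi$ is increasing and $1$-Lipschitz, and $\Phi(K-\eta-1/\eps)\ge1-\eta$.
\end{proof}

\begin{lemma}\label{lem:small}
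Let $p$ be centered and $s(p)<\sqrt V$. Suppose that $h'([n])=h([n])$, $\lambda'^+([n])+\lambda'^-([n])\le3V$, and
\[h'(T')\ge\min\{h(T),H\},\qquad g'(T')\ge\min\{g(T),H\}.\]
Then $Q(S',p')\ge Q(S,p)-O(\eta)$ in each of the following cases.
\begin{enumerate}[label=(\roman*),nosep]
\item Both $h'(T')$ and $g'(T')$ are at least $H$.
\item The lists $(p_i)_{i\in S}$ and $(p'_i)_{i\in S'}$ have equal counts in each interior $\beta$-cell, and their values of $\lambda^\pm$ differ by $O(\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=k-h([n])$, so $|m|\le s(p)/\eps+2V\le3V$. Let $Z=X(S)-h(S)$. Then $Q(S,p)=\Pr[Z\in I]$ for $I=\{m-g(T),\dots,m-1+h(T)\}$. Define $Z'$ and $I'$ in the same way from $S'$ and $p'$. Both $\E|Z|$ and $\E|Z'|$ are at most $3V$. So each variable lies in $I_0=\{x\in\Z:|x|<3V/\eta\}$ with probability at least $1-\eta$. In case (i), $I'\supseteq I_0$. In case (ii), $I'\supseteq I\cap I_0$, and Lemma~\ref{lem:profile} gives $\Pr[Z'\in I']\ge\Pr[Z\in I']-O(\eta)$.
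\end{proof}

\subsection{Adversary Problem}

\begin{proof}[Proof of Theorem~\ref{thm:adv} for two-sided instances]
Fix a regular bucketing of $\sigma$. A vertex $p$ is a labeling with two labels. Apply Lemma~\ref{lem:enum} with the fine statistics $p([n])$ and $h([n])$. The coarse statistics are the variance of $X([n])$, the values $\lambda^\pm([n])$, and, for each $j$,
\[p(T_j),\quad\bar p(T_j),\quad h(T_j),\quad g(T_j),\quad\lambda^\pm(S_j),\quad\text{the $\beta$-cell counts of }S_j.\]
For each listed vertex, compute the balanced vector of Lemma~\ref{lem:balance}. Return the one with the largest expected cost.

By multilinearity and Lemma~\ref{lem:balance}, some centered vertex $p$ has $\Gamma(p)\ge(1-O(\eps))\max_\unset\Gamma$. Let $p'$ be a listed vertex that $\delta$-matches $p$, where $\delta$ is small in terms of $\eps$. If $s(p)\ge\sqrt V$, then~\eqref{eq:approx} gives the hypotheses of Lemma~\ref{lem:large} for $S=S'=S_j$. Otherwise the values $\lambda^\pm$ of $p$ are at most $2V$ and its interior counts are at most $2V/\beta$. Then~\eqref{eq:approx} gives the hypotheses of Lemma~\ref{lem:small}(ii). In both cases $\Gamma(p')\ge\Gamma(p)-O(\eta W)$. By Lemma~\ref{lem:bucket}, the balanced vector computed from $p'$ has expected cost at least $(1-O(\eps))\adv(\sigma)$.
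\end{proof}

\subsection{Solving the Distributionally Robust Problem}

A partition $(B_1,\dots,B_J)$ of the tests is a labeling with $J$ labels. Let $\gamma=\beta^2/V$, so each $\beta$-cell is a union of $\gamma$-cells. The \emph{type} of test $i$ is the pair of $\gamma$-cells containing $\ell_i$ and $r_i$. We identify a type $\tau$ with its set of tests. Consider these coarse statistics:
\begin{itemize}[nosep]
\item for each $j$, the sums of $\ell_i$, $r_i-\ell_i$ and $1-r_i$ over $B_j$;
\item for each $j$ and $\tau$, the sums of $1$, $\ell_i$, $r_i$, $1-\ell_i$ and $1-r_i$ over $B_j\cap\tau$.
\end{itemize}
The next lemma shows that they determine the power of the adversary.

\begin{lemma}\label{lem:simulate}
There is $\delta>0$, depending only on $\eps$, with the following property. If the partitions $(B_j)$ and $(B_j^*)$ $\delta$-match on these statistics, then for every centered vertex $p$ there is $p'\in\unset$ with
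\[Q(S_j^*,p')\ge Q(S_j,p)-O(\eta)\qquad\text{for all }j.\]
\end{lemma}
\begin{proof}
We will use the following observation twice. Suppose that a finite set, or a union of segments, is colored red and blue. \emph{Reserve} disjoint parts of sizes $x$ for red and $y$ for blue, where $x$ and $y$ are at most the total amounts of red and blue. Then we can give the reserved parts their colors, and restore the two totals outside them, by recoloring an amount of at most $2(x+y)$.

\paragraph{Large variance.}
Suppose that $s=s(p)\ge\sqrt V$, and let $\theta=\eta s/(2J)$. For small $\delta$, inequality~\eqref{eq:approx} shows that a statistic with value $x$ on $(B_j)$ has value at least $\min\{x,2Ks\}-\theta$ on $(B_j^*)$.

Regard the intervals $[\ell_i,r_i]$ as disjoint segments. Color a length $p_i-\ell_i$ of segment $i$ red and the rest blue. Let $x_j$ and $y_j$ be the red and blue lengths in $B_j$. The segments of $B_j^*$ have total length at least $\min\{x_j+y_j,2Ks\}-\theta$. So within them we can reserve $(\min\{x_j,Ks\}-\theta)^+$ for red and $(\min\{y_j,Ks\}-\theta)^+$ for blue. Do this for all $j$, recolor, and let $p_i'-\ell_i$ be the new red length of segment $i$.

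Then $p'([n])=p([n])$ and $\|p'-p\|_1\le4JKs$. The total variance changes by at most $\|p'-p\|_1$, so $|s(p')-s|\le4JK\le\eta s$. Using the statistic $\ell(B_j)$, we get $p'(B_j^*)\ge\min\{p(B_j),Ks\}-2\theta$. The same holds for $\bar p'$ and $\bar p$, using the sum of $1-r_i$. Summing over the buckets in $T_j^*$ gives the hypotheses of Lemma~\ref{lem:large}.

\paragraph{Small variance.}
Suppose that $s(p)<\sqrt V$, so $\lambda^+([n])+\lambda^-([n])\le2V$. We write $o(1)$ for a quantity that tends to zero with $\delta$, uniformly over all instances and vertices, for fixed $\eps$. By~\eqref{eq:approx}, a statistic that is bounded in terms of $\eps$ agrees on the two partitions up to $o(1)$. For small $\delta$, the sizes of $B_j\cap\tau$ and $B_j^*\cap\tau$ are equal or both exceed $H+2V/\beta$.

Call a number \emph{middle} if it lies in $[\beta,1-\beta)$. At most $2V/\beta$ entries of $p$ are middle. We define $p'$ separately on three kinds of types.

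\begin{enumerate}
\item \emph{Both endpoints are below $\beta$, or both are at least $1-\beta$.} Consider the first case; the second is the same with $\bar p$. The sum $p(B_j\cap\tau)$ is at most $2V$, and lies between $\ell(B_j\cap\tau)$ and $r(B_j\cap\tau)$. So we can choose $p'$ on $B_j^*\cap\tau$ with the same sum up to $o(1)$.

\item \emph{Some endpoint is middle.} For each middle endpoint of $\tau$, put as many tests of $B_j^*\cap\tau$ at that endpoint as $p$ does in $B_j\cap\tau$. (A test with $\ell_i=r_i$ counts as being at $\ell_i$.) If both endpoints are middle, the two sets have equal size and this defines $p'$. Otherwise put the remaining tests at the other endpoint, which we call the default.

The distances of the default endpoints from $\{0,1\}$ sum to at most $2V+\beta\cdot2V/\beta$ over $B_j\cap\tau$. So this sum agrees up to $o(1)$ with the one over $B_j^*\cap\tau$. The contributions to $\lambda^\pm$ arise from these sums by replacing some defaults with middle values. Each replacement adds an error of at most $2\gamma$. The total error over all $j$ and $\tau$ is at most $4V\gamma/\beta+o(1)=4\beta+o(1)$.

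\item \emph{We have $\ell_i<\beta$ and $r_i\ge1-\beta$.} Let $U$ be the set of all such tests. Color $i\in U$ red if $p_i=r_i$ and blue otherwise. In $B_j^*\cap U$, reserve $\min\{h(B_j\cap U),H\}$ tests for red and $\min\{g(B_j\cap U),H\}$ for blue. This is possible because $|B_j^*\cap U|\ge\min\{|B_j\cap U|,2H\}$. Recolor, and set $p_i'=r_i$ on red tests and $p_i'=\ell_i$ on blue tests. At most $4JH$ tests change. So $h(U)$ is preserved, and $\lambda^\pm(U)$ changes by at most $4JH\beta=4\eta$.
\end{enumerate}

In each kind the total number of high entries is preserved. Within each kind, $B_j^*$ has at least as many high entries under $p'$ as $B_j$ has under $p$, or at least $H$ of them. The same holds for low entries. Also $\lambda'^+([n])+\lambda'^-([n])\le2V+O(\eta)$. So the general hypotheses of Lemma~\ref{lem:small} hold for $S=S_j$ and $S'=S_j^*$.

Fix $j$. If $T_j^*\cap U$ has at least $H$ tests of each color under $p'$, then case (i) applies. Otherwise, suppose that it has fewer than $H$ red tests; the case of blue is symmetric. By the reservations, $T_j\cap U$ also has fewer than $H$ red tests under $p$. So $\lambda^-(T_j\cap U)$ and $\lambda'^-(T_j^*\cap U)$ are at most $H\beta$, and
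\[\lambda^+(T_j\cap U)=\ell(T_j\cap U)\pm H\beta,\qquad\lambda'^+(T_j^*\cap U)=\ell(T_j^*\cap U)\pm H\beta.\]
In particular $\ell(T_j\cap U)\le2V+H\beta$, so it agrees with $\ell(T_j^*\cap U)$ up to $o(1)$. Subtracting from the totals over $U$, we see that $\lambda^\pm(S_j\cap U)$ and $\lambda'^\pm(S_j^*\cap U)$ differ by $O(\eta)$. The first two kinds add an error $O(\eta)$. Middle values occur only in the second kind, where their counts in each cell are preserved bucket by bucket. So case (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drst} for two-sided instances]
We apply Lemma~\ref{lem:enum} to the statistics above, the coarse statistics $c(B_j)$, and the fine statistic $|B_J|$. We also need to control the last weight. For a set $B$, let $\Lambda(B)=\sum_tt\,c_{(t)}$, where $c_{(t)}$ is the $t$-th largest cost in $B$. Although $\Lambda$ is not additive, the proof of Lemma~\ref{lem:enum} can track $\Lambda(B_J)$ as a fine statistic. To do so, order the leaves by non-increasing cost, and round the costs down to multiples of $\delta/n^2$. If all of $B$ precedes all of $B'$, then
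\[\Lambda(B\cup B')=\Lambda(B)+\Lambda(B')+|B|\,c(B').\]
So the triple $(|B_J|,c(B_J),\Lambda(B_J))$ for the rounded costs is determined by its values at the children. It takes $\poly(n/\delta)$ values, and we make it part of the class.

For each listed partition with $|B_J|=u$, form the permutation that lists $B_1,\dots,B_J$ in turn, with $B_J$ sorted by increasing cost. Its last weight is $w_J=\Lambda(B_J)/u$. Estimate $\adv$ for each such permutation by Theorem~\ref{thm:adv}, and return the best.

For the analysis, take a regular bucketing $(B_j^*)$ of an optimal permutation, with weights $w_j^*$, total $W^*$ and function $\Gamma^*$. Let $(B_j)$ be a listed partition that $\delta$-matches it, and let $\pi$ be the resulting permutation. By the rearrangement inequality, $\Lambda(B_J^*)/u\le w_J^*$. Since $W^*\ge1$, for small $\delta$ we get $\sum_j(w_j-w_j^*)^+\le\eta W^*$.

By Lemmas~\ref{lem:bucket} and~\ref{lem:balance}, some centered vertex $p$ has $\adv(\pi)\le(1+O(\eps))\Gamma(p)$. With $p'$ from Lemma~\ref{lem:simulate},
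\[\Gamma(p)\le\sum_jw_j^*Q(S_j,p)+\eta W^*\le\Gamma^*(p')+O(\eta W^*)\le(1+O(\eps))\,\opt,\]
where the last step is Lemma~\ref{lem:bucket} for the optimal permutation.
\end{proof}

\section{Hardness of Both Problems}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. Auxiliary symbols from earlier sections are reused with new meanings. By the sparsification lemma~\cite{IPZ01}, ETH implies that for some $\zeta>0$, 3-SAT with $N$ clauses cannot be decided in time $O(2^{\zeta N})$. Fix an integer $d\ge2$, and let $D=5d$ and $L=D!$. Consider a formula with $N$ clauses of three literals each, where $N$ is sufficiently large in terms of $d$. The constants in $O(\cdot)$ do not depend on $d$. All constructions take polynomial time for fixed $d$.

\subsection{From Formulas to Moments}

\begin{lemma}\label{lem:pairs}
We can construct disjoint vectors $z_1,\dots,z_d$ of $O(N)$ binary variables in total, integer affine functions $u_{st}(z_s)$ for distinct $s,t\in[d]$, and an integer $R\equiv1\pmod L$ with $\log R=\Theta(N/d^2)$, such that the following hold. The formula is satisfiable if and only if some assignment has $u_{st}+u_{ts}=0$ for all $s<t$. For each pair, the absolute values of all coefficients of $u_{st}$ and $u_{ts}$ sum to less than $R$.
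\end{lemma}
\begin{proof}
Give each occurrence of a variable its own copy. For each clause, introduce two slack variables, and require that its three literals and two slacks sum to $3$. Divide the clauses, with their copies and slacks, evenly into $d$ groups. Link each two consecutive copies $z,z'$ of a variable by equations $z=y$ and $y=z'$, where $y$ is new. For every two groups, possibly equal, distribute the variables $y$ of the links between them evenly over all $d$ groups.

The copies in one group are in $O(N/d)$ links. So $O(N/d^2+d)$ equations join any two groups, and $O(N/d)$ equations lie within any one group. Distribute the latter evenly over the $d-1$ pairs containing that group. Each pair $\{s,t\}$ now has $O(N/d^2)$ equations, involving only groups $s$ and $t$.

The two sides of an equation differ by at most $3$. Hence the equations of a pair are equivalent to their sum with weights $1,4,4^2,\dots$. Write this sum as $u_{st}(z_s)+u_{ts}(z_t)=0$. Its coefficients have total absolute value $2^{O(N/d^2)}$, so we can choose $R$.
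\end{proof}

For distinct $s,t\in[d]$, define
\[x_s=s(R+Ls),\qquad q_{st}=R+L(s+t),\qquad U_s=L\sum_{w\in[d]\setminus\{s\}}\frac{u_{sw}}{q_{sw}}.\]
Then $x_s-x_t=(s-t)q_{st}$, $x_s\le2dR$, $R<q_{st}\le2R$ and $|U_s|\le Ld$. For $j\in[D]$, let $x_{d+j}=j$. Let $U_{d+j}$ be an integer affine function of its own new binary variables, with coefficients $O(R^D)$, that takes every integer value in $[-R^D,R^D]$. Binary expansion gives such a function with $O(D\log R)$ variables. We now have $6d$ distinct positive integers $x_s$. For an assignment to all variables, define
\[\mathcal L(G)=\sum_{s=1}^{6d}U_s\,G(x_s)\quad\text{for polynomials }G,\qquad\mu_m=\mathcal L(x^m).\]

\begin{lemma}\label{lem:moments}
If the formula is satisfiable, some assignment has $\mu_m=0$ for $0\le m<D$ and $|\mu_m|\le R^{2m}$ for $m\ge D$. Otherwise, every assignment has $|\mu_m|\ge R^{-d}$ for some $m<d$.
\end{lemma}
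\begin{proof}
Suppose that $u_{st}+u_{ts}=0$ for all pairs. Let $G_1,\dots,G_D$ be the Lagrange basis polynomials for the nodes $1,\dots,D$. Each $LG_j$ has integer coefficients, and $q_{st}$ divides $x_s-x_t$. Therefore
\[\sum_{s\le d}U_sG_j(x_s)=\sum_{s<t\le d}u_{st}\,\frac{LG_j(x_s)-LG_j(x_t)}{q_{st}}\]
is an integer. Its absolute value is at most $Ld^2(2dR)^{D-1}\le R^D$. Set $U_{d+j}$ to its negative. Then $\mathcal L(G_j)=0$ for all $j$, so $\mu_m=0$ for $m<D$. For $m\ge D$, we have $|\mu_m|\le Ld^2(2dR)^m+DR^DD^m\le R^{2m}$.

If the formula is unsatisfiable, then every assignment has a pair with $0<|u_{st}+u_{ts}|<q_{st}$. Let $G(x)=\prod_{w\in[d]\setminus\{s,t\}}(x-x_w)$. For each $w$ in this product, $q_{sw}$ divides $G(x_s)$ and $q_{tw}$ divides $G(x_t)$. Also $G(x_s)\equiv G(x_t)\pmod{q_{st}}$. Hence
\[\mathcal L(G)\equiv\frac{L\,G(x_s)\,(u_{st}+u_{ts})}{q_{st}}\pmod1.\]
Since $q_{st}\equiv1\pmod L$, it has no prime factor up to $D$. So it is coprime to $L$, to $s-w$, and to $q_{sw}=q_{st}+L(w-t)$. Thus it is coprime to $L\,G(x_s)$, and $|\mathcal L(G)|\ge1/q_{st}$. The coefficients of $G$ have total absolute value at most $(3dR)^{d-2}$. So $|\mu_m|\ge R^{-d}$ for some $m\le d-2$.
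\end{proof}

\subsection{From Moments to Tests}

Write $U_s=\sum_{i\in I_s}\omega_i\xi_i$ with signs $\xi_i\in\{-1,+1\}$ and disjoint index sets $I_s$. There is one \emph{free} sign for each binary variable, and one sign \emph{fixed} to $+1$ for the constant term. Double the size of each $I_s$ by adding free signs with $\omega_i=0$. Then every assignment to the variables extends to signs with $\sum_{i\in I_s}\xi_i=0$ for all $s$. Let $2h$ be the total number of indices. We have $2h=O(N)$ and $|\omega_i|=O(R^{5d})$. Define
\[\rho=R^{-40d},\qquad y_s=x_s/R^3,\qquad a_i=y_s+\rho\,\omega_i\ \ (i\in I_s),\qquad A_m=\frac1m\sum_i\xi_ia_i^m\ \ (m\ge1).\]
All $a_i$ are positive, and $\sum_ia_i\le1/R$.

\begin{lemma}\label{lem:signs}
If the formula is satisfiable, some signs with $\sum_i\xi_i=0$ have $\|A\|_2=O(R^{-45d})$. Otherwise, all signs have $\|A\|_2=\Omega(R^{-44d})$.
\end{lemma}
\begin{proof}
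Let $n_s=\sum_{i\in I_s}\xi_i$. Suppose first that some $n_s\ne0$. The polynomial $G(x)=x\prod_{w\in[6d]\setminus\{s\}}(x-x_w)$ has $|\sum_wn_wG(x_w)|\ge1$. Its coefficients have total absolute value at most $R^{12d}$. So $|\sum_wn_wy_w^m|\ge R^{-30d}$ for some $1\le m\le6d$. Replacing $y_w$ by $a_i$ changes $A_m$ by at most $\rho\sum_i|\omega_i|=O(NR^{-35d})$. Hence $|A_m|\ge R^{-31d}$.

Now suppose that all $n_s=0$. Taylor's theorem gives
\[A_m=\rho\sum_sU_sy_s^{m-1}+e_m=\rho\,\frac{\mu_{m-1}}{R^{3(m-1)}}+e_m,\qquad\sum_m|e_m|\le2\rho^2\sum_i\omega_i^2\le R^{-69d}.\]
By Lemma~\ref{lem:moments}, the sequence $(\mu_mR^{-3m})_{m\ge0}$ has Euclidean norm $O(R^{-5d})$ for some assignment in the satisfiable case. It has norm at least $R^{-4d}$ for every assignment in the unsatisfiable case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Create a zero-cost test for each index $i$. The sign $+1$ stands for $p_i=a_i/(1+a_i)$, and $-1$ stands for $p_i=1/(1+a_i)$. A free sign gets the interval between these values, and a fixed sign gets the first value only. Let $Z$ be the number of passes among these $2h$ tests. It equals the number of negative signs with probability at least $1-1/R$.

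Add three tests with known probabilities: one with cost $0$ and probability $\frac14$, a test $\mathsf x$ with cost $1$ and probability $1$, and a test $\mathsf y$ with cost $2$ and probability $\lambda\in[0.4,0.6]$, to be chosen below. Set $k=h+2$. Moving the zero-cost tests to the front never increases the cost. So only two orders matter: $\sigma^{\mathsf x}$, which ends with $\mathsf x,\mathsf y$, and $\sigma^{\mathsf y}$, which ends with $\mathsf y,\mathsf x$. Their expected costs given $Z$ are zero if $|Z-h|>1$, and otherwise are as follows.
\[
\begin{array}{c|ccc}
Z-h&-1&0&1\\\hline
\sigma^{\mathsf x}&3/4&5/2&3/4\\
\sigma^{\mathsf y}&(2+\lambda)/4&9/4+\lambda/2&3(3-\lambda)/4
\end{array}
\]
In both rows the middle entry exceeds the others by at least $\frac12$. So for both orders, an optimal vertex has exactly $h$ negative signs.

\paragraph{The order $\sigma^{\mathsf x}$.}
For a vertex with $h$ negative signs, the characteristic function of $Z-h$ is
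\[\prod_i\frac{1+a_ie^{\mathrm i\xi_i\theta}}{1+a_i}=W(\theta)\,e^{\mathrm i\varphi(\theta)},\qquad\varphi(\theta)=\sum_{m\ge1}(-1)^{m-1}A_m\sin m\theta.\]
The modulus $W(\theta)=1-O(1/R)$ does not depend on the signs, and $|\varphi|=O(1/R)$. By Fourier inversion and Parseval's identity,
\[C(\sigma^{\mathsf x},p)=\frac1{2\pi}\int_{-\pi}^\pi\Bigl(\frac52+\frac32\cos\theta\Bigr)W(\theta)\cos\varphi(\theta)\,d\theta=C_0-\Theta(\|A\|_2^2),\]
where $C_0=\frac52+O(1/R)$ is the same integral without the factor $\cos\varphi$.

To compute $C_0$, expand $\prod_i(1+a_iz)^{1/2}=\sum_{m\ge0}b_mz^m$. The $b_m$ are rational, $|b_m|\le(\sum_ia_i)^m\le R^{-m}$, and
\[C_0=\frac{\frac52\sum_mb_m^2+\frac32\sum_mb_mb_{m+1}}{\prod_i(1+a_i)}.\]
Let $\Delta=R^{-89d}$. Truncating at $m=100d$ gives a rational $\tau=C_0-\Delta\pm O(R^{-100d})$. By Lemma~\ref{lem:signs},
\begin{equation}\label{eq:gap}
\adv(\sigma^{\mathsf x})\ge\tau+\Delta/2\ \text{ if the formula is satisfiable},\qquad\adv(\sigma^{\mathsf x})\le\tau-\Delta/2\ \text{ otherwise.}
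\end{equation}
These values do not depend on $\lambda$.

\paragraph{The order $\sigma^{\mathsf y}$.}
Let $g(-1),g(0),g(1)$ be the second row of the table, so $g(1)-g(-1)\ge1$. With $h$ negative signs, $Z-h=\sum_i\xi_iZ_i$, where the $Z_i$ are independent Bernoulli variables with means $a_i/(1+a_i)$. The derivative of the expected cost with respect to $\E Z_i$ is $g(\xi_i)-g(0)+O(1/R)$. So if $i$ is free, $\xi_i=+1$, $\xi_j=-1$ and $a_i<a_j$, then exchanging the two signs increases the cost: it moves mean from a negative term to a positive one.

Therefore, for every $\lambda\in[0.4,0.6]$, it is optimal to give negative signs to the $h$ free indices with the smallest $a_i$. Hence $\adv(\sigma^{\mathsf y})$ is an affine function of $\lambda$ on this range, computable exactly, and equal to $\frac94+\frac\lambda2+O(1/R)$. We choose the rational $\lambda$ for which $\adv(\sigma^{\mathsf y})=\tau$.

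\paragraph{Deciding the formula.}
Let $\eps=\Delta/10$, and note that $\tau<3$. By~\eqref{eq:gap}, a $(1-\eps)$-approximate solution to \ADV{} for $\sigma^{\mathsf x}$ has value above $\tau$ exactly when the formula is satisfiable. Likewise, a $(1+\eps)$-approximate solution to \DRST{} places $\mathsf y$ before $\mathsf x$ exactly when the formula is satisfiable. Taking $d=2$ shows that both problems are NP-hard.

For general $d$, we have $\log(1/\eps)=O(d\log R)=O(N/d)$, and the instance has size polynomial in $N$. An FPTAS for either problem would decide 3-SAT in time $2^{O(N/d)}$ for all large $N$, where the constant in the exponent depends only on the FPTAS. For large enough $d$, this contradicts ETH.
\end{proof}

\end{document}
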